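\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\widetilde{w}}

\begin{document}
\title{Large Weights Slow Down the (1+1) Evolutionary Algorithm over Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The (1+1) evolutionary algorithm finds a minimum spanning tree of a graph with $n$ nodes and $m$ edges in expected time $\cO(m^2(\log n+\log w_{\max}))$, where $w_{\max}$ is the largest weight. Whether the dependence on the weights is real, or the time is always $\cO(m^2\log n)$, is a long-standing question in the theory of evolutionary computation. We show that it is real. We construct sparse simple graphs on which the algorithm, started from a uniformly random edge set, needs $\Omega(m^{7/3}/\log m)$ steps in expectation. More generally, the classical upper bound is tight up to a factor $\log m$ whenever $\log w_{\max}\le m^{1/3}$. The proof uses simple bounds on balls under the \emph{tree distance}. Our graphs consist of gadgets whose optimal tree has many neighbors, most of which start a long and delayed descent back to the optimum.
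\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Evolutionary algorithms} (EA) keep candidate solutions, mutate them at random, and retain the better ones. They are often applied to network design problems whose solutions are spanning trees~\cite{RJ}. The minimum spanning tree (MST) problem is one of the basic test cases for their analysis. The standard algorithm in this analysis is the (1+1) EA, which stores one edge set and in each step flips each of the $m$ edges independently with probability $1/m$.

Neumann and Wegener~\cite{NW} proved that for positive integer weights the expected optimization time of the (1+1) EA is
\begin{equation}\label{eq:NW}
\cO\big(m^2(\log n+\log w_{\max})\big),
\end{equation}
and they gave a graph on which it is $\Theta(m^2\log n)$. A short proof of~\eqref{eq:NW} by multiplicative drift appears in~\cite{DJW}. Several works have tried to remove the term $\log w_{\max}$. Reichel and Skutella~\cite{RS} removed it for randomized local search, which flips at most two edges, and obtained $\cO(m^3\log n)$ for the (1+1) EA. Witt~\cite{Witt} improved the latter bound to
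\begin{equation}\label{eq:Witt}
\cO\big(m^2(\sqrt{\gamma}+\log n)\big),
\end{equation}
where $\gamma$ is the length of a longest cycle. In two simpler settings the weights are known not to matter: linear functions~\cite{DroJW}, and linear functions under a cardinality constraint~\cite{NPW}. For spanning trees, to the best of our knowledge, no lower bound beyond $\Omega(m^2\log n)$ was known. The goal of this paper is to show that the bound $\cO(m^2\log n)$ fails by a polynomial factor.

A related work is the study of balls of trees by Yohananov and Yaakobi~\cite{YY}. They count the trees near a given tree by erasing edges and completing the resulting forest. They show that these balls are far from regular, and that paths have the largest ones. They mention mutation operators as a motivation, but do not analyze an algorithm. We use a similar, cruder count inside a weighted host graph. It bounds the effect of mutations that replace several edges. To make one particular mistake likely, we put a long path in the optimal tree and let many edges complete each of its forests.

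The mechanism is as follows. A mutation that improves a heavy part of the graph is accepted even if it also damages a lighter part. Such hitchhiking is known to slow the algorithm on monotone functions at large mutation rates~\cite{DJSWZ}. We build a gadget with about $m^{2/3}$ edges in which a single damaging exchange is followed, with constant probability, by a pause of order $m^2$ steps and then by about $m^{2/3}$ improvements. These improvements give just enough opportunities to damage the next gadget. The pauses of about $m^{1/3}$ gadgets then add up.

The rest of the paper is arranged as follows. Section~\ref{sec:defs} defines the algorithm and the tree distance, and Section~\ref{sec:main} states the results. Section~\ref{sec:spheres} bounds spheres of spanning trees. The gadget is constructed in Section~\ref{sec:gadget}, and a chain of gadgets is analyzed in Section~\ref{sec:chain}. Section~\ref{sec:simple} turns the chain into a simple graph and proves the lower bound. Section~\ref{sec:conc} lists open problems.

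\section{Definitions and Preliminaries}\label{sec:defs}

Let $G=(V,E)$ be a connected graph with $n$ nodes, $m$ edges, and positive integer edge weights. For $X\subseteq E$, let $c(X)$ be the number of components of $(V,X)$ and let $w(X)$ be the weight of $X$. All asymptotics are for $m\to\infty$, and $m$ is assumed to be large.

\begin{definition}\label{def:EA}
The \emph{(1+1) EA} starts from a uniformly random set $X\subseteq E$. In each step it draws a \emph{mask} that contains every edge independently with probability $1/m$. Let $X'$ be the symmetric difference of $X$ and the mask. Then $X'$ replaces $X$ if and only if
\[
(c(X'),|X'|,w(X'))\le(c(X),|X|,w(X))
\]
lexicographically. The \emph{optimization time} $\tau$ is the number of steps until $X$ is an MST.
\end{definition}

This is the order induced by the penalty function of~\cite{NW}. A second fitness function in~\cite{NW} omits the term $|X|$. It induces the same order after $w(E)+1$ is added to every weight, so our results apply to it as well.

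\begin{definition}\label{def:dist}
The \emph{tree distance} of two spanning trees of a multigraph is $d(T,T')=|T\setminus T'|$. The \emph{sphere} $\cS_T(t)$ is the set of spanning trees at distance $t$ from $T$. A passage to a tree in $\cS_T(1)$ is an \emph{exchange}.
\end{definition}

Put $\lambda=(m-1)^{-2}$. If $X$ is a spanning tree, then a given tree in $\cS_X(t)$ is generated with probability
\begin{equation}\label{eq:kernel}
m^{-2t}(1-1/m)^{m-2t}=(1-1/m)^m\lambda^t .
\end{equation}
This motivates the next definition.

\begin{definition}\label{def:prop}
A \emph{proposal} from a spanning tree $T$ of a multigraph is a random spanning tree that equals $T'$ with probability proportional to $\lambda^{d(T,T')}$.
\end{definition}

We use the following theorem of Brualdi, stated here for spanning trees.

\begin{theorem}[\cite{Bru}]\label{th:Bru}
For any two spanning trees $T,T'$ of a multigraph there is a bijection $\phi:T\setminus T'\to T'\setminus T$ such that $T-y+\phi(y)$ is a spanning tree for every $y\in T\setminus T'$.
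\end{theorem}

The main notation is collected in Table~\ref{tab:not}.

\begin{table}[h]
\caption{Notation}\label{tab:not}
\centering
\begin{tabular}{lll}
\hline
Symbol & Meaning & Defined in\\
\hline
$\tau$ & Optimization time & Def.~\ref{def:EA}\\
$\cS_T(t)$ & Sphere of radius $t$ around $T$ & Def.~\ref{def:dist}\\
$\lambda$ & $(m-1)^{-2}$ & Sec.~\ref{sec:defs}\\
$K$ & Number of improvements in a descent & Sec.~\ref{sec:gadget}\\
$M$ & A gadget has at most $5M$ edges & Sec.~\ref{sec:gadget}\\
$\Gamma$ & Skeleton of the gadget & Constr.~\ref{con:skel}\\
$S^*$, $S^\circ$ & Lightest shape, lightest armed shape & Sec.~\ref{sec:gadget}\\
$L$ & Length of a pause & Sec.~\ref{sec:chain}\\
$N$ & Number of gadgets & Sec.~\ref{sec:chain}\\
\hline
\end{tabular}
\end{table}

\section{Main Results}\label{sec:main}

Our main result is the following theorem, which is proved in Section~\ref{sec:simple}.

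\begin{theorem}\label{th:main}
There are a constant $\alpha>0$ and an integer $C$ such that the following holds for all large $m$ and all integers $N$ with $C\le N\le\alpha m^{1/3}/\log m$. There is a weighted connected simple graph with $m$ edges such that
\begin{enumerate}
\item it has at least $m/3$ nodes, and its cycles have length $\cO(m^{2/3}\log m)$;
\item $w_{\max}\le m^{CN}$;
\item $\Pr(\tau\ge\alpha Nm^2)\ge1/3$.
\end{enumerate}
\end{theorem}

It has three immediate consequences.

\begin{corollary}\label{cor:main}
The following hold for the (1+1) EA.
\begin{enumerate}
\item There are graphs with $m=\Theta(n)$ on which
\[
\E[\tau]=\Omega(m^{7/3}/\log m).
\]
\item If $m^{C^2}\le W\le2^{m^{1/3}}$, then the largest value of $\E[\tau]$ over graphs with $m$ edges and weights at most $W$ is $\Omega(m^2\log W/\log m)$ and $\cO(m^2\log W)$.
\item In~\eqref{eq:Witt}, the term $\sqrt\gamma$ cannot be replaced by $\gamma^\theta$ for any $\theta<1/2$.
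\end{enumerate}
\end{corollary}

The first and third statements follow by taking the largest permitted $N$. The second follows from~\eqref{eq:NW} and from taking the largest permitted $N$ with $m^{CN}\le W$. Since randomized local search needs only $\cO(m^2\log m)$ steps~\cite{RS}, the two algorithms are separated by a polynomial factor. We do not determine the worst case over all weights. For sparse graphs its exponent lies between $7/3$ and $5/2$.

\section{Spheres of Spanning Trees}\label{sec:spheres}

In this section $T$ is a spanning tree of a multigraph with at most $s$ edges and real weights. Let $I(T)$ be the number of trees in $\cS_T(1)$ that are strictly lighter than $T$. As in~\cite{YY}, we reach a sphere by erasing edges and completing the forest.

\begin{lemma}\label{lem:sphere}
For every $t\ge1$ the following hold.
\begin{enumerate}
\item $|\cS_T(t)|\le s^{2t}$.
\item At most $I(T)s^{2t-2}$ trees in $\cS_T(t)$ are lighter than $T$.
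\item Let $z\notin T$, let $Y$ be the cycle in $T+z$, and let $z\in P\subseteq Y$. At most $|Y\setminus P|s^{2t-2}$ trees in $\cS_T(t)$ contain $P$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
There are at most $s^t$ ways to erase $t$ edges and at most $s^t$ ways to complete the forest. This gives the first bound. If $T'$ is lighter than $T$, then one of the exchanges given by Theorem~\ref{th:Bru} decreases the weight. Choose this exchange first, and then the remaining $t-1$ erased and $t-1$ inserted edges. Finally, a tree containing $P$ is obtained by inserting $z$ and erasing some edge of $Y\setminus P$. The remaining edges are chosen as before.
\end{IEEEproof}

\begin{corollary}\label{cor:prop}
Assume that $\eps=s^2\lambda\le1/2$, and let $T'$ be a proposal from $T$. Then for every $t\ge1$:
\begin{enumerate}
\item $T'=T$ with probability at least $1/2$, and each tree in $\cS_T(1)$ has probability at least $\lambda/2$.
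\item $\Pr(d(T,T')\ge t)\le2\eps^t$.
\item Given that $T'$ is lighter than $T$, the probability that $d(T,T')>t$ is at most $2\eps^t$.
\item For $Y,P$ as above, $\Pr(P\subseteq T')\le2|Y\setminus P|\lambda$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The normalizing constant in Definition~\ref{def:prop} lies between $1$ and $\sum_{t\ge0}\eps^t\le2$. All statements follow by summing the bounds of Lemma~\ref{lem:sphere} with weights $\lambda^t$. For the third, the sum over radii larger than $t$ is at most $2\eps^tI(T)\lambda$, while radius one contributes $I(T)\lambda$.
\end{IEEEproof}

\section{Construction of a Gadget}\label{sec:gadget}

For a positive integer $D$ put
\begin{gather*}
K=2^{D-1},\qquad q=16D,\qquad b=1000D,\\
M=3\cdot2^Dbq^2,\qquad \eps=25M^2\lambda .
\end{gather*}
Fix the largest $D$ for which $\eps K\le1/200$. Increasing $D$ by one multiplies $\eps K$ by $8+o(1)$, and therefore
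\begin{equation}\label{eq:epsK}
1/2000\le\eps K\le1/200 .
\end{equation}
Thus $K=\Theta(m^{2/3}/\log^2m)$, $M=\Theta(m^{2/3}\log m)$, and $\eps\le m^{-1/2}$.

\subsection{The Skeleton}

We first build a multigraph $\Gamma$ together with a spanning tree $S^*$. The edges of $\Gamma$ are called \emph{links}. A link is a \emph{branch} if it is in $S^*$ and a \emph{chord} otherwise. A branch $u$ and a chord $v$ are \emph{partners} if $u$ lies on the cycle $Y(v)$ of $S^*+v$.

To \emph{attach} a new link to a branch $u$, add a chord parallel to $u$. To attach a new link to a chord $v$, subdivide $v$ into two links, keep the name $v$ for one of them, and put the other in $S^*$. In both cases the new link has exactly one partner, the link to which it was attached. No other partnership changes.

\begin{construction}\label{con:skel}
Start with a branch $f$ and a parallel chord $e$. Attach $g$ to $e$, and then attach $h$ to $g$. Order these links by $f\prec g\prec h\prec e$, and put $a_\emptyset=g$, $x_\emptyset=h$. For every binary word $\omega$ of length less than $D$, in order of length, do the following.
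\begin{enumerate}
\item Attach $y_\omega$ and $x_{\omega0}$ to $x_\omega$, and attach $x_{\omega1}$ to $y_\omega$.
\item Insert the new links between $a_\omega$ and $x_\omega$, which are consecutive in the order, so that the sequence
\begin{equation}\label{eq:order}
a_\omega,\ y_\omega,\ x_{\omega1},\ x_{\omega0},\ x_\omega
\end{equation}
is increasing or decreasing.
\item Put $a_{\omega0}=x_\omega$ and $a_{\omega1}=y_\omega$.
\end{enumerate}
\end{construction}

There are $\nu=3\cdot2^D+1$ links. The links $a_\omega$ and $x_\omega$ are partners. In~\eqref{eq:order}, the links $a_\omega,y_\omega,x_{\omega0}$ are of one kind, branch or chord, and $x_{\omega1},x_\omega$ are of the other. By induction, every chord comes after all its partners. Moreover, no partner of $a_\omega$ lies strictly between $a_\omega$ and $x_\omega$.

All links other than $f$ and $e$ form a network between the two ends of $g$. These two ends are also joined by the path $f,e$, whose middle node has degree two.

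A spanning tree of $\Gamma$ is called a \emph{shape}. A link is \emph{closed} if it belongs to the current shape and \emph{open} otherwise. A shape is \emph{armed} if $f$ is open. Hence an armed shape consists of $e$ and a spanning tree of the network.

For any weights that increase along $\prec$, the unique lightest shape is $S^*$, and the unique lightest armed shape is $S^\circ=S^*-f+e$. We need weights of polynomial size with a few more properties. The next lemma is proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
There are positive integer weights $w\le m^{\cO(1)}$ and real weights $\tw$ on the links, both increasing along $\prec$, such that:
\begin{enumerate}
\item Distinct shapes have distinct $\tw$-weights.
\item Under $\tw$, every armed shape containing $g$ is lighter than every armed shape avoiding $g$.
\item The ratio of any two numbers $\tw(S)-\tw(S^\circ)$, where $S\ne S^\circ$ is armed, is at most $4\nu^3$.
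\item If $w(S)<w(S')$, then $\tw(S)<\tw(S')$. If $S\ne S'$ and $w(S)=w(S')$, then $d(S,S')\ge10$.
\end{enumerate}
\end{lemma}

Until Section~\ref{sec:simple}, the word ``lighter'' refers to $\tw$.

\subsection{The Gadget}

\begin{construction}\label{con:gadget}
The \emph{gadget} is obtained by replacing each link $x$ with a path of $\ell_x$ bundles. Each bundle consists of $\mu_x$ parallel edges, all having the weight of $x$. We take
\[
(\ell_f,\mu_f)=(M,1),\qquad(\ell_x,\mu_x)=(1,M)\ \text{for }x\in\{e,g,h\}.
\]
Every other link has a \emph{size} $\sigma$. The links $y_\omega$ have size $q^2$, and the links $x_\omega$ with $\omega\neq\emptyset$ have size $q$. A branch of size $\sigma$ gets $(\ell,\mu)=(\sigma,b)$, and a chord of size $\sigma$ gets $(\ell,\mu)=(1,b\sigma)$.
\end{construction}

The gadget has at most $4M+3\cdot2^Dbq^2=5M$ edges, so Corollary~\ref{cor:prop} applies with our $\eps$. Note that $\mu_x\ge b$ for all $x\neq f$.

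A spanning tree of the gadget uses at most one edge of each bundle, and it misses at most one bundle of each link. The links in which it misses no bundle form a shape, which we call the shape of the tree. Up to an additive constant, a tree has the weight of its shape. If $S$ and $S+x-y$ are distinct shapes, then from any tree of shape $S$
\begin{equation}\label{eq:mult}
\text{exactly }\mu_x\ell_y\text{ exchanges lead to the shape }S+x-y.
\end{equation}

Permuting the edges of a bundle, or the bundles of a link, preserves spanning trees, distances, and shapes. These permutations act transitively on the trees of each shape. Hence the joint law of the shape of a proposal and its distance depends only on the current shape.

\begin{lemma}\label{lem:arm}
From any tree of the gadget, a proposal is armed with probability at least $\eps/50$.
\end{lemma}
\begin{IEEEproof}
An armed tree is proposed again with probability at least $1/2$. Suppose now that $f$ is closed. If $e$ is open, then closing $e$ and opening $f$ gives a shape. If $e$ is closed, then $g$ is open, and closing $g$ and opening $f$ gives a shape. In both cases~\eqref{eq:mult} provides $M^2$ exchanges. Their total probability is at least $M^2\lambda/2=\eps/50$.
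\end{IEEEproof}

\subsection{The Descent from $S^\circ$}

\begin{definition}
A \emph{token} is a pair $(u,v)$ of partners, where $u$ is a branch and $v$ is a chord. Its \emph{interval} consists of the links $x$ with $u\preceq x\preceq v$. A shape is \emph{described by} tokens $(u_1,v_1),\dots,(u_k,v_k)$ if their intervals are disjoint and the shape is obtained from $S^*$ by replacing each $u_j$ with $v_j$.
\end{definition}

The next lemma shows that tokens do not interact.

\begin{lemma}\label{lem:token}
Let $S$ be a shape described by tokens. Then $S+x-y$ is a lighter shape if and only if $x\prec y$ and, for some token $(u,v)$,
\begin{itemize}
\item $x$ is $u$ or a partner of $u$, and
\item $y$ is $v$ or a partner of $v$.
\end{itemize}
The new shape is described by replacing $(u,v)$ with $(u,x)$ and $(y,v)$, where a pair with equal entries is omitted.
\end{lemma}
\begin{IEEEproof}
Number the tokens in increasing order, and let $x\notin S$. We determine the links after $x$ on the cycle of $S+x$. Recall that each chord $v$ is the last link of $Y(v)$.

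If $x$ is a chord and no $u_j$ is its partner, then the cycle is $Y(x)$, which has no link after $x$. Otherwise there are two cases. If $x=u_j$, put $Y=Y(v_j)$. If $x$ is a chord, let $j$ be the largest index with $u_j\in Y(x)$, and let $Y$ be the symmetric difference of $Y(x)$ and $Y(v_j)$.

In both cases $Y$ has even degrees and contains $x$. Its other links outside $S$ are among $u_1,\dots,u_{j-1}$. Eliminate these, from the last to the first, by taking symmetric differences with the corresponding cycles $Y(v_i)$. This affects only links before $u_j$, and it produces the cycle of $S+x$. Since $u_j\preceq x$, the links after $x$ on this cycle are exactly the links after $x$ on $Y(v_j)$.

This proves the criterion. The description of the new shape follows from $u\preceq x\prec y\preceq v$.
\end{IEEEproof}

\begin{example}
For $D=1$ the order is
\[
f\prec g\prec y_\emptyset\prec x_1\prec x_0\prec h\prec e .
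\]
The shape $S^\circ$ is described by the token $(f,e)$. One possible descent moves this token to $(g,e)$, then to $(g,h)$, and then to $(y_\emptyset,h)$. The next exchange splits it into $(y_\emptyset,x_1)$ and $(x_0,h)$. For larger $D$, both new tokens can move and split again.
\end{example}

Define the \emph{simple descent} as the process that repeatedly passes to a uniformly random lighter tree at distance one, until it reaches the shape $S^*$.

\begin{lemma}\label{lem:descent}
Started from the shape $S^\circ$, the simple descent makes at least $K$ moves with probability at least $1/8$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:token}, every shape visited is described by tokens, and each move replaces one token. Every token is eventually replaced. When this happens, its replacement is chosen with probability proportional to the numbers in~\eqref{eq:mult}, regardless of the other tokens.

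The token $(f,e)$ either disappears or becomes $(g,e)$, each by one exchange. The token $(g,e)$ either disappears or becomes $(g,h)$, each by $M$ exchanges. So the token $\{a_\emptyset,x_\emptyset\}$ appears with probability $1/4$. Here and below we write tokens as unordered pairs.

Consider a token $\{a_\omega,x_\omega\}$ with $|\omega|<D$. Strictly inside its interval, $a_\omega$ has no partner, and $x_\omega$ has the partners $y_\omega$ and $x_{\omega0}$. Therefore the token disappears, becomes $\{x_{\omega0},x_\omega\}$, or becomes $\{y_\omega,x_\omega\}$. The probabilities are in the ratio $1:q:q^2$.

Strictly inside the interval of $\{y_\omega,x_\omega\}$, the only partner of $y_\omega$ is $x_{\omega1}$, and the only partner of $x_\omega$ is $x_{\omega0}$. This token has four possible replacements, with probabilities in the ratio $1:q:q:q^2$. The last one splits it into $\{a_{\omega0},x_{\omega0}\}$ and $\{a_{\omega1},x_{\omega1}\}$.

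Each of these two stages takes its last option with probability at least $1-2/q$. Thus, given that $\{a_\emptyset,x_\emptyset\}$ appears, each of the $2^D$ tokens $\{a_\omega,x_\omega\}$ with $|\omega|=D$ appears with probability at least $1-4D/q=3/4$. By Markov's inequality, at least $2^{D-1}=K$ of them appear with probability at least $1/2$. Each of these needs its own move in order to be replaced.
\end{IEEEproof}

\section{A Chain of Gadgets}\label{sec:chain}

We now let the gadget evolve under steps of three kinds. In each step it draws a proposal. In a \emph{plain} step it adopts the proposal if and only if the proposal is lighter, and we then say that it \emph{improves}. In a \emph{free} step it always adopts the proposal. In a \emph{blocked} step it never does. Put $L=\lceil m^2/100\rceil$.

\subsection{One Gadget}

\begin{lemma}\label{lem:pause}
Suppose that the gadget starts in any armed shape and that all steps are plain. With probability at least $1/10$, it improves at least $K$ times after step $L$.
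\end{lemma}
\begin{IEEEproof}
The proof has three stages.

\textbf{Stage 1: closing $g$.} Suppose that $f$ and $g$ are both open. Let $k\ge1$ be the number of edges on the tree path between the ends of $g$. All these edges are heavier than $g$. So $Mk$ exchanges close $g$, keep $f$ open, and decrease the weight. Their total probability is at least $Mk\lambda/2$.

The missing edge of $f$ closes a cycle with $k+1$ edges outside the path of $f$. By Corollary~\ref{cor:prop}, a proposal closes $f$ with probability at most $2(k+1)\lambda\le4k\lambda$. Hence, with probability at least $1-8/M$, we reach an armed shape containing $g$. If $g$ is closed at the start, this stage is empty.

\textbf{Stage 2: reaching $S^\circ$.} Consider the next $L$ steps. By Lemma~\ref{lem:weights}, the link $g$ stays closed as long as $f$ stays open. So $k=1$, and $f$ closes during these steps with probability at most $4\lambda L=0.04+o(1)$.

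Let $\Phi=\tw(S)-\tw(S^\circ)$, where $S$ is the current shape, as long as $f$ has stayed open. Afterwards let $\Phi=0$. Then $\Phi$ never increases. Apply Theorem~\ref{th:Bru} to $S$ and $S^\circ$. It gives exchanges of links that keep $f$ open and whose gains sum to $\Phi$. By~\eqref{eq:mult}, each of them is realized by at least $b$ exchanges in the gadget. As in the multiplicative drift method~\cite{DJW}, the expectation of $\Phi$ therefore shrinks in each step by a factor of at most $1-b\lambda/2$.

Since $b\lambda L/2\ge5D$, Lemma~\ref{lem:weights} and Markov's inequality show that after $L$ steps
\[
\Pr(\Phi>0)\le4\nu^3e^{-5D}\le2^{3D+8}e^{-5D}=o(1).
\]
So the first two stages end in the shape $S^\circ$ with probability at least $0.9$.

\textbf{Stage 3: the descent.} By Corollary~\ref{cor:prop}, each improvement is a single exchange with conditional probability at least $1-2\eps$. In that case it is uniform among the lighter trees at distance one. Thus the next $K$ improvements can be coupled with the simple descent, with failure probability at most $2\eps K\le0.01$. By Lemma~\ref{lem:descent}, the overall success probability is at least $0.9\cdot(1/8-0.01)>1/10$.
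\end{IEEEproof}

The next lemma is the main step of the proof. It makes no assumption on the initial shape or on the timing of the free steps.

\begin{lemma}\label{lem:key}
Fix a sequence of plain, free, and blocked steps with exactly $K$ free steps and infinitely many plain steps. From any initial shape, with probability at least $p=10^{-7}$, the gadget improves in at least $K$ plain steps after step $L$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:arm} and~\eqref{eq:epsK}, the gadget is armed immediately after some free step with probability at least
\[
1-e^{-\eps K/50}\ge1-e^{-10^{-5}}\ge0.9\cdot10^{-5}.
\]
Condition on the history up to the first such step. Each later free step changes the tree with conditional probability at most $2\eps$. So, except with probability $2\eps K\le0.01$, the gadget behaves as if all later free and blocked steps were deleted. By Lemma~\ref{lem:pause}, the conditional probability of success is at least $0.09$.
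\end{IEEEproof}

\subsection{The Chain}

The first improvements are supplied by a \emph{starter}. It consists of $J=\lceil m^{0.9}\rceil$ triangles that share one node. Each triangle has two light edges and one heavy edge, with the same two weights in all triangles. Triangles of this kind were also used for the lower bound in~\cite{NW}.

In a spanning tree of the starter, a triangle is \emph{bad} if its heavy edge is present. The \emph{shape} of the tree is the number of bad triangles. Again the shape determines the weight and conversely, and by symmetry it determines the law of the shape and distance of a proposal.

\begin{definition}\label{def:chain}
The \emph{ideal chain} has blocks $B_0,B_1,\dots,B_N$, where $B_0$ is the starter and the others are gadgets. Its state is the list of their shapes. In each step the blocks draw independent proposals. If the first block that proposes a new shape proposes a lighter one, then all proposals are adopted. Otherwise no shape changes.
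\end{definition}

\begin{theorem}\label{th:chain}
Start the ideal chain from any state with at least $m^{0.8}$ bad triangles. With probability at least $1-e^{-pN/8}-o(1)$, its state is not optimal at any time before $pNL/2$.
\end{theorem}
\begin{IEEEproof}
Generate the proposals of each block from its own sequence of independent random variables. Let $\mathcal F_i$ be generated by the entire sequences of $B_0,\dots,B_i$. The evolution of these blocks does not depend on later blocks, so it is determined by $\mathcal F_i$.

For $B_i$, a step is plain if no earlier block proposes a new shape. Otherwise it is free or blocked, according to whether the first new shape is lighter or heavier. This classification is determined by $\mathcal F_{i-1}$. Almost surely there are infinitely many plain steps.

Let $A_i$ be the set of steps in which the shape of one of $B_0,\dots,B_i$ changes. It is finite, since each such step decreases the list of their weights lexicographically. The free steps of $B_i$ are exactly those in $A_{i-1}$. The set $A_i$ consists of $A_{i-1}$ and the plain steps in which $B_i$ improves.

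First consider $A_0$. Apply Corollary~\ref{cor:prop} to the starter, for which $(3J)^2\lambda=\cO(m^{-0.2})$. An improvement has distance more than $10$ with conditional probability $\cO(m^{-2})$. All bad triangles are eventually repaired, and $10K<m^{0.8}$. Hence $|A_0|\ge K$ with probability $1-o(1)$. Condition on $\mathcal F_0$ and assume that this holds.

Let $t_i$ be the $K$-th largest element of $A_i$. Then $t_i\ge t_{i-1}$. Given $\mathcal F_{i-1}$, the time $t_{i-1}$ is fixed, and $B_i$ has exactly $K$ free steps from that time on. Condition also on the history of $B_i$ before $t_{i-1}$ and apply Lemma~\ref{lem:key}. This gives
\[
\Pr(t_i\ge t_{i-1}+L\mid\mathcal F_{i-1})\ge p .
\]
The event on the left is determined by $\mathcal F_i$. So the number of indices $i$ for which it occurs dominates a binomial variable with parameters $N$ and $p$. By Chernoff's bound, $t_N\ge pNL/2$ except with probability $e^{-pN/8}$. The state is not optimal before step $t_N$, since it improves in that step.
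\end{IEEEproof}

\section{The Lower Bound for Simple Graphs}\label{sec:simple}

It remains to remove parallel edges, to encode the order of the blocks by weights, and to handle the random start.

\begin{construction}\label{con:graph}
In the gadget, replace each node $v$ by a clique of order $\max\{1201,\lceil\sqrt{\deg v}\,\rceil\}$. Redraw each original edge between the corresponding cliques, using distinct pairs of nodes for parallel edges. This is possible because an edge between $u$ and $v$ has multiplicity at most $\sqrt{\deg u\deg v}$. The result is a simple graph with $\cO(M)$ edges.

Take $N$ copies of this graph and the starter. Identify one node of each copy with the common node of the triangles. Add pendant edges until there are $m$ edges.

Let $\Lambda=m^{\cO(1)}$ be an integer larger than twice the total $w$-weight of a gadget, and let $A=2m\Lambda^N$. Assign the following weights:
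\begin{itemize}
\item $1$ to clique edges and pendant edges;
\item $A+\Lambda^{N-i}w(x)$ to the edges of link $x$ in the $i$-th copy;
\item $3mA$ and $3mA+\Lambda^N$ to the light and heavy edges of the triangles.
\end{itemize}
\end{construction}

If $\alpha$ is small and $N\le\alpha m^{1/3}/\log m$, then at least $m/3$ edges are pendant. Every cycle lies in one copy or is a triangle. Also $w_{\max}\le4mA=m^{\cO(N)}$. This gives the first two properties in Theorem~\ref{th:main}.

All spanning trees have the same number of edges in each copy and in each triangle. Since $A-1>m\Lambda^N$, it follows that
\begin{equation}\label{eq:clique}
\text{a spanning tree with more clique edges is lighter.}
\end{equation}
Call a spanning tree \emph{regular} if it contains a spanning tree of every clique. Regular trees are the tuples consisting of a spanning tree of each clique, of each gadget, and of the starter. Tree distance is additive over these parts. By the choice of $\Lambda$, regular trees are compared lexicographically by their weights in $B_0,B_1,\dots,B_N$, where gadgets are weighted by $w$.

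The next lemma is proved in Appendix~\ref{app:start}.

\begin{lemma}\label{lem:start}
With probability at least $1/2-o(1)$, the (1+1) EA reaches a regular tree with at least $m^{0.8}$ bad triangles.
\end{lemma}

We can now prove the main theorem.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Condition on the history up to the first time that the event of Lemma~\ref{lem:start} occurs. The current tree is not optimal, so no earlier edge set was optimal. From now on, by Definition~\ref{def:EA} and~\eqref{eq:clique}, every generated set that is not a regular tree is rejected. Delete the steps that generate such sets. This can only shorten the optimization time.

By~\eqref{eq:kernel}, each remaining step generates a regular tree with probability proportional to $\lambda^d$, where $d$ is its distance from the current tree. Since distance is additive, the starter and the gadgets draw independent proposals in the sense of Definition~\ref{def:prop}.

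By Lemma~\ref{lem:weights}, the effect of such a step on the shapes is the same as in the ideal chain, unless some gadget proposes a different shape of the same $w$-weight. That proposal would have distance at least $10$. The probability that this happens in one of the first $m^3$ remaining steps is at most
\[
m^3\cdot N\cdot2\eps^{10}\le2Nm^{-2}=o(1).
\]
So during these steps the shapes can be coupled with the ideal chain, with failure probability $o(1)$. The optimal shapes are the same under $w$ and $\tw$, and $pNL/2\le m^3$. Theorem~\ref{th:chain} now gives
\[
\Pr\big(\tau\ge pNL/2\big)\ge\big(\tfrac12-o(1)\big)\big(1-e^{-pN/8}-o(1)\big).
\]
This is at least $1/3$ when $N\ge C$ and $C$ is large. Finally, $pNL/2\ge\alpha Nm^2$ for $\alpha\le p/200$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We showed that the (1+1) EA does not solve the MST problem in $\cO(m^2\log n)$ expected steps for all weights. Its worst-case time is $\Omega(m^{7/3}/\log m)$, and for $\log w_{\max}\le m^{1/3}$ the bound of Neumann and Wegener is tight up to a logarithmic factor. The following problems remain open.
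\begin{enumerate}
\item Determine the worst-case exponent for sparse graphs, which lies between $7/3$ and $5/2$. Our gadgets use separate long paths, and sharing one path may give a stronger bound.
\item Close the logarithmic gap in Corollary~\ref{cor:main}.
\item Decide whether the weights matter when $m=\Theta(n^2)$.
\end{enumerate}

\appendices

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

Let $\pi(x)\in\{1,\dots,\nu\}$ be the position of the link $x$ in the order. Put $r(f)=1$, $r(g)=2$, and $r(x)=\nu^2+\pi(x)$ for all other links. Let $R=8\nu(2\nu+1)^{18}$, and define
\[
w(x)=R\,r(x)+\beta(x),\qquad\tw(x)=w(x)+2^{-\pi(x)} .
\]
The integers $\beta(x)\in[0,R/(8\nu)]$ are chosen one at a time, by the usual greedy construction of generalized Sidon sets. We require that $w(x)$ differ from every signed sum of at most $17$ earlier values of $w$. At most $(2\nu+1)^{17}$ values are forbidden, so this is possible. Both weight functions increase along $\prec$, and $w\le m^{\cO(1)}$.

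The fractional part of $\tw(S)$ determines $S$, which gives the first property. We also have $0\le\tw(S)-w(S)<1$. Moreover, two distinct shapes at distance at most $9$ differ in at most $18$ links, so their $w$-weights differ by the choice of $\beta$. This gives the fourth property.

For every shape, $0\le\tw(S)-R\,r(S)\le R/4$. Therefore
\begin{equation}\label{eq:gap}
r(S')>r(S)\quad\Longrightarrow\quad\tw(S')-\tw(S)\ge R/2 .
\end{equation}
Let $k<\nu$ be the number of links in a shape. An armed shape containing $g$ has $r$-weight at most $2+(k-1)(\nu^2+\nu)$. An armed shape avoiding $g$ has $r$-weight at least $k\nu^2$, which is larger. By~\eqref{eq:gap}, this gives the second property.

Finally, $S^\circ$ is the unique lightest armed shape under $r$. Hence, for every other armed shape $S$,
\[
R/2\le\tw(S)-\tw(S^\circ)\le2\nu^3R .
\]
This gives the third property.\hfill$\blacksquare$

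\section{Proof of Lemma~\ref{lem:start}}\label{app:start}

In this appendix $\mathrm e$ denotes the base of the natural logarithm.

\textbf{The first spanning tree.} Let $\tau_0$ be the first time that $X$ is a spanning tree. We recall the estimate of~\cite{NW}. The number $c(X)$ never increases, and at least $c(X)-1$ single flips decrease it. Once $X$ is connected, $|X|$ never increases, and at least $|X|-n+1$ single flips decrease it while keeping $X$ connected. Each single flip has probability at least $1/(\mathrm em)$. So $\E[\tau_0]=\cO(m\log m)$, and with probability $1-o(1)$ we have $\tau_0\le t^*=\lceil m\log^2m\rceil$.

\textbf{Bad triangles at time $\tau_0$.} Fix a triangle. Let $\mathcal E$ be the event that none of the first $t^*$ masks contains an edge of this triangle together with another edge of the starter. Then
\[
\Pr(\mathcal E)\ge1-9Jt^*/m^2=1-o(1).
\]
Permute the three edges of the triangle in the initial set and in all masks. This preserves the probability measure and the event $\mathcal E$, and permuting these edges never changes $c(X)$ or $|X|$.

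On $\mathcal E$, the permutation also preserves every decision to accept or reject during the first $t^*$ steps. Indeed, if a mask avoids the triangle, then the change in weight is unaffected. Otherwise the mask contains exactly one starter edge. This edge is heavier than all edges outside the starter together. So the sign of the change in weight depends only on whether the edge is inserted or erased.

Consequently, on $\mathcal E\cap\{\tau_0\le t^*\}$, each of the three edges is equally likely to be the one missing at time $\tau_0$. The triangle is therefore bad with probability at least $2/3-o(1)$. By Markov's inequality, at least $J/3$ triangles are bad at time $\tau_0$ with probability at least $1/2-o(1)$.

\textbf{Reaching a regular tree.} Condition on such a state, and consider the next $t'=\lfloor m^2\ln m/100\rfloor$ steps. The current set remains a spanning tree. So a triangle can change only when a mask contains two of its edges, which has probability at most $3/m^2$ in each step. The events that no such mask occurs are independent for different triangles. Each has probability at least
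\[
(1-3/m^2)^{t'}\ge m^{-0.031}.
\]
By Chernoff's bound, at least $m^{0.8}$ triangles are still bad after these steps with probability $1-o(1)$.

For a clique $Q$, let $k_Q$ be the number of components into which the tree edges inside $Q$ divide it. Put $\Delta=\sum_Q(k_Q-1)$. By~\eqref{eq:clique}, $\Delta$ never increases.

If $k_Q\ge2$, then at least $k_Q(|Q|-1)/2\ge600(k_Q-1)$ edges of $Q$ join distinct components. The cycle closed by such an edge lies in one copy, whose cliques are disjoint. So this cycle contains an edge that belongs to no clique. Hence at least $600\Delta$ exchanges decrease $\Delta$. Each of them is accepted and has probability at least $1/(\mathrm em^2)$. After $t'$ steps,
\[
\E[\Delta]\le m\exp\big(-600t'/(\mathrm em^2)\big)=o(1).
\]
So the tree is regular with probability $1-o(1)$, which completes the proof.\hfill$\blacksquare$

\end{document}
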